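\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{thm-lit}{Theorem}
\renewcommand{\thethm-lit}{\Alph{thm-lit}}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{expl}[theorem]{Example}
\newtheorem{qst}[theorem]{Question}
\newtheorem{disc}[theorem]{Discussion}

\newcommand{\mch}{\mathcal{H}}
\newcommand{\clh}{\overline{\mathcal{H}}}
\newcommand{\Ldim}{\operatorname{Ldim}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\tops}{\operatorname{top}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\SOA}{\operatorname{SOA}}
\newcommand{\Ex}{\mathop{\mathbb{E}}}

\begin{document}

\title{Short definitions revisited: infinite sets and proper hypotheses}
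\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Malliaris and Moran observed that hypotheses in a Littlestone (stable) class have short and frequent definitions, and that other classes have them too. We determine which classes do. All types of a class, over finite or infinite sets, can be recovered from boundedly many examples and bits if and only if its VC dimension $d$ is finite and it shatters no infinite Littlestone tree. In that case size $O(d^2\log^2 d)$ suffices, whatever the Littlestone dimension. This settles a problem of Attias, Hanneke and Ramaswami for closed classes, and we also settle it for all classes on countable domains. It follows that in Shelah's theorem on definability of types for a stable formula, the number of parameters is bounded by a nearly quadratic function of the VC dimension alone. Finally, we show that every class of Littlestone dimension $L$ has a proper sample compression scheme of size $O(L^2)$, where the previous general bound was exponential.
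\end{abstract}

\maketitle

\section{Introduction}

A formula is stable exactly when its types, over all sets and in all models, are definable. This is one clause of Shelah's Unstable Formula Theorem \cite{Sh}. In learning theory the stable formulas appear as the Littlestone classes, and Malliaris and Moran \cite{MM} developed an algorithmic counterpart of the whole theorem.

Definability was the clause that resisted translation. In \cite[\S 6]{MM} it is shown that in a class of Littlestone dimension $L$ every hypothesis can be rebuilt from $L$ of its examples, and that such definitions occur almost surely in a random sequence. Thresholds on $\mathbb N$ have the same property without being Littlestone, so \cite{MM} turns from exact definitions to approximate ones. It was left unclear which classes have short exact definitions, and what governs their length.

We prove three results about exact definitions.

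First, Theorem \ref{t:types} characterizes the classes whose types all have short definitions. They are the classes of finite VC dimension $d$ with no infinite Littlestone tree. On a countable domain, these are the classes that are both PAC learnable and PEC learnable in the sense of \cite{MM}. The length is then $O(d^2\log^2 d)$, even when the Littlestone dimension is infinite. Corollary \ref{c:countable} gives the corresponding answer for the short and frequent definitions of \cite{MM}, with a bounded number of extra bits allowed.

Second, the reconstruction is canonical, so the bound transfers to first-order logic. By Corollary \ref{c:stable}, a type of a stable formula over any set is definable with $O(d^2\log^2 d)$ parameters from that set. The classical bound is the rank of the formula, which is not bounded by any function of $d$.

Third, the definitions supplied by the classical argument usually describe a function outside the class. Theorem \ref{t:proper} shows that for finite samples this can be avoided at polynomial cost: $3L+2$ examples and $O(L(d+\log L))$ bits name a consistent member of the class itself.

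We should say what is not achieved. For \emph{finite} samples, size $O(d^2\log^2 d)$ was recently obtained by Cai et al.\ \cite{Cai}. We do not improve that bound and claim no novelty for the finite case of Theorem \ref{t:rank}. The conjecture of Floyd and Warmuth that size $O(d)$ suffices remains open.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Background on Littlestone classes and types}\label{s:background}

A \emph{class} is a set $\mch\subseteq\{0,1\}^X$. Throughout, $d$ is its VC dimension, and to avoid trivialities $d\geq1$. Logarithms are to base $2$, and $C$ denotes absolute constants which may change from line to line.

A \emph{sample} is a partial function $S$ from $X$ to $\{0,1\}$, possibly infinite. Its elements are \emph{examples}. Write $\mch_S=\{h\in\mch: S\subseteq h\}$, and call $S$ \emph{realizable} if $\mch_S\neq\emptyset$. A \emph{type} is a sample whose finite restrictions are all realizable. Let $\clh$ be the closure of $\mch$ in the product topology. By compactness, the types of $\mch$ are the samples realizable in $\clh$. The two classes have the same set $\mch|_T$ of restrictions to each finite $T\subseteq X$.

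A \emph{Littlestone tree} is a complete binary tree whose internal nodes are labeled by points of $X$, such that the examples read along any finite path from the root form a realizable sample. Its depth may be finite or $\omega$. The supremum of the finite depths is $\Ldim(\mch)\geq d$, and $\mch$ is a \emph{Littlestone class} if this is finite. A class can have trees of every finite depth and no infinite tree \cite{BHMvY}.

The standard optimal algorithm \cite{Lit} assigns to each nonempty Littlestone class $V$ a function $f=\SOA_V$ such that
\begin{equation}\label{e:soa}
\Ldim\{h\in V: h(x)\neq f(x)\}<\Ldim(V)\quad\text{for all }x\in X,
\end{equation}
where $\Ldim(\emptyset)=-1$.

A \emph{half-graph} of length $n$ consists of $x_1,\dots,x_n\in X$ and $h_1,\dots,h_n\in\mch$ with $h_i(x_j)=1$ if and only if $i\leq j$. A class is Littlestone if and only if its half-graphs have bounded length \cite{Sh,Hodges}.

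We identify sets with their characteristic functions and use the following standard facts.

\begin{fact}\label{f:vc}
Let $\mathcal F$ be a set system of VC dimension at most $d$, let $D$ be a finitely supported distribution on its domain, and let $0<\epsilon\leq1$.
\begin{enumerate}
\item \emph{(Sauer--Shelah--Perles.)} On $n$ points, $\mathcal F$ has at most $(n+1)^d$ traces, and at most $(en/d)^d$ if $n\geq d$.
\item \emph{(Nets \cite{HW}.)} Some set of at most $C(d/\epsilon)\log(2/\epsilon)$ points in the support of $D$ meets every member of $\mathcal F$ of measure at least $\epsilon$.
\item \emph{(Approximations \cite{LLS}.)} For every $n\geq Cd/\epsilon^2$ there is an $n$-tuple from the support of $D$ whose empirical measure is within $\epsilon$ of $D$ on every member of $\mathcal F$.
\item The dual system has VC dimension less than $2^{d+1}$ \cite{Assouad}. The symmetric differences of pairs from $\mathcal F$ form a system of VC dimension at most $Cd$. Taking the symmetric difference with one fixed set changes neither the VC dimension nor the Littlestone dimension.
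\end{enumerate}
\end{fact}

\section{Background on sample compression}\label{s:compression}

Fix a linear order on $X$, so that a string of bits can refer to the members of a finite set by position.

\begin{defn}
A \emph{scheme} with $k$ examples and $b$ bits is a map $\rho$ which takes a sample $\kappa$ with at most $k$ examples and a string $w$ of at most $b$ bits, and returns $\rho(\kappa,w)\in\{0,1\}^X$. Its \emph{size} is $k+b$. It \emph{defines} a sample $S$ if $S\subseteq\rho(\kappa,w)$ for some $\kappa\subseteq S$ and some $w$. It is \emph{proper} if all its values lie in $\mch$.
\end{defn}

A scheme defining all finite realizable samples is a sample compression scheme in the sense of Littlestone and Warmuth \cite{LW86}. Floyd and Warmuth \cite{FW} conjectured that size $O(d)$ is always possible, and Moran and Yehudayoff \cite{MY} obtained size $2^{O(d)}$. The model-theoretic counterpart, uniform definability of types over finite sets, is due to Chernikov and Simon \cite{CS} and to Eshel and Kaplan \cite{EK}. The present state of the art is as follows. Our proofs use neither statement.

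\begin{thm-lit}
Let $\mch$ have VC dimension $d$.
\begin{enumerate}
\item \emph{(Cai et al.\ \cite{Cai}.)} Some scheme of size $O(d^2\log^2 d)$ defines all finite realizable samples.
\item \emph{(Chernikov \cite{Ch}.)} Some proper scheme of size $2^{O(d)}$ defines all finite realizable samples.
\end{enumerate}
\end{thm-lit}

\section{Motivation}\label{s:motivation}

Both statements above fail for infinite samples. Thresholds on $\mathbb R$ have $d=1$, yet they have continuum many restrictions to $\mathbb Q$, and only countably many finite descriptions use points of $\mathbb Q$. Attias, Hanneke and Ramaswami \cite{AHR} call a scheme \emph{infinitized} if it defines all realizable samples. They show that finite Littlestone dimension is sufficient but not necessary for such a scheme to exist, and they pose the characterization as an open problem. Together with the discussion in \cite[\S6]{MM}, this raises:

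\begin{qst}\label{q:one}
Which classes have definitions of bounded size over infinite sets? When such definitions exist, is their size controlled by the VC dimension?
\end{qst}

For a Littlestone class, repeated use of \eqref{e:soa} gives definitions with $\Ldim(\mch)$ examples; see \cite{CF} and \cite[\S6]{MM}. But $\SOA_V$ need not belong to $\mch$. For proper schemes we know of no general bound in terms of the Littlestone dimension better than the exponential one implied by \cite{Ch}.

\begin{qst}\label{q:two}
Does every Littlestone class have a proper sample compression scheme of size polynomial in its Littlestone dimension?
\end{qst}

Sections \ref{s:types} and \ref{s:consequences} address Question \ref{q:one}, and Section \ref{s:proper} answers Question \ref{q:two}.

\section{Short definitions over arbitrary sets}\label{s:types}

Recall that a topological space is \emph{scattered} if every nonempty subspace has an isolated point.

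\begin{theorem}[Short definitions of types]\label{t:types}
The following are equivalent for a class $\mch$.
\begin{enumerate}
\item Some scheme of finite size defines every type of $\mch$.
\item The VC dimension $d$ is finite, and for every infinite $A\subseteq X$ there are at most $|A|$ types with domain $A$.
\item The VC dimension $d$ is finite, and $\mch$ has no infinite Littlestone tree.
\item The VC dimension $d$ is finite, and $\clh$ is scattered.
\end{enumerate}
When these hold, the scheme can be taken of size $O(d^2\log^2(d+1))$. If $X$ is countable, they hold if and only if $\mch$ is both PAC learnable and PEC learnable.
\end{theorem}

For a closed class, types and realizable samples coincide, so the theorem solves the problem of \cite{AHR} for such classes. The main implication will follow from a statement which also covers some classes that are not closed.

\subsection{Ranks}

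\begin{defn}\label{d:rank}
A \emph{rank} on $\mch$ is a map $r$ from $\mch$ to a linearly ordered set such that for each $h\in\mch$, both
\[
\mch^{\geq h}=\{g\in\mch: r(g)\geq r(h)\}\qquad\text{and}\qquad \mch^{\geq h}\setminus\{h\}
\]
are closed in $\{0,1\}^X$.
\end{defn}

There are two examples to keep in mind. If $\mch$ is closed and scattered, the Cantor--Bendixson rank is a rank, because the $\alpha$-th derivative is closed and each point of rank $\alpha$ is isolated in it. If $\mch=\{h_0,h_1,\dots\}$ is countable and listed without repetition, then $r(h_n)=-n$ is a rank.

Let $K\subseteq\mch$ be nonempty and relatively closed. The sets $K\cap\mch^{\geq h}$ for $h\in K$ are nested, compact and nonempty. Their intersection, written $\tops(K)$, consists of the members of $K$ of greatest rank. It is nonempty, compact and discrete, hence finite. For a finite realizable sample $\sigma$, put
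\[
p_\sigma(x)=\frac{|\{g\in\tops(\mch_\sigma): g(x)=1\}|}{|\tops(\mch_\sigma)|}.
\]

\begin{theorem}\label{t:rank}
Suppose $\mch$ has VC dimension $d$ and admits a rank. Then some scheme of size $O(d^2\log^2(d+1))$ defines every realizable sample, finite or infinite. Each value of the scheme is a weighted vote of the functions $p_\sigma$, $\sigma\in\mch|_T$, for a set $T$ of retained points.
\end{theorem}

It is essential that the vote uses all labelings $\sigma$ of $T$, including incorrect ones.

\begin{expl}
Let $X=\{1,\dots,n\}$, and let $\mch$ consist of the singletons followed by the empty set, ranked in decreasing order. Let $S$ be identically zero. For any $T\neq X$, the top member of $\mch_{S|_T}$ is a singleton, and so it errs on $S$. But if $|T|=4$, four incorrect labelings of $T$ isolate four different singletons, and their average is within $1/4$ of $S$ everywhere.
\end{expl}

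\subsection{Prior work}
The proof moves a random hypothesis, in small steps, from the target towards hypotheses of higher rank. The step is chosen by a fixed point argument borrowed from the theory of stable committees, where voters likewise have only ordinal preferences. See Jiang, Munagala and Wang \cite{JMW}, Nguyen, Song and Lin \cite{NSL}, and the exposition \cite{CRW}. The number of steps is bounded by an entropy increment, as in pinning arguments \cite{RT}. We use the dual VC dimension as in \cite{MY}, but only to pass to a limit, so it does not enter the size. The last step is the weighted majority algorithm \cite{LW94}.

\subsection{Proofs}
Until the proof of Theorem \ref{t:rank} is complete, fix a rank $r$ and a realizable sample $S$ with domain $A\neq\emptyset$. Fix also an integer $t\geq100$, and put $\gamma=1/t$.

A \emph{state} is a pair $(Z,\nu)$, where $Z\subseteq A$ is finite and $\nu$ is a finitely supported distribution on $\mch$. Writing $\mathbf H$ for Shannon entropy and taking $h\sim\nu$, set
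\[
\err(\nu)=\sup_{x\in A}\Pr[h(x)\neq S(x)],\qquad \Ent(Z,\nu)=\mathbf H(h|_Z).
\]
Given a state and a finitely supported distribution $D$ on $A$, let $\delta_D(g,h)$ be the $D$-measure of the set where $g$ and $h$ differ, and let
\[
B_D(h,s)=\{g\in\mch: g|_Z=h|_Z\text{ and }\delta_D(g,h)\leq s\}.
\]
This ball is relatively closed and contains $h$. The \emph{$D$-experiment} draws $h\sim\nu$, then an independent uniform $s\in[\gamma,2\gamma]$, and then a uniform $b\in\tops(B_D(h,s))$. Only finitely many balls occur, so $b$ takes finitely many values.

\begin{lemma}\label{l:fixed}
For every state and every nonempty finite $F\subseteq A$, there is a distribution $D$ on $F$ such that in the $D$-experiment,
\[
\Pr[b(x)\neq h(x)]\leq2\gamma\quad\text{for all }x\in F.
\]
\end{lemma}

\begin{proof}
Write $\ell_x(D)$ for this probability. Each ball is a union of some of the sets $\mch_\sigma$, $\sigma\in\mch|_{Z\cup F}$. Say there are $n$ such sets. If $D$ and $D'$ are within $\eta$ in total variation, then for fixed $h$ the balls $B_D(h,s)$ and $B_{D'}(h,s)$ can differ only when $s$ is within $\eta$ of one of $n$ numbers. Hence $\ell_x$ is continuous in $D$.

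Send $D$ to the set of distributions supported on the maximizers of $x\mapsto\ell_x(D)$ over $F$. This correspondence has nonempty convex values and a closed graph, so Kakutani's theorem gives a fixed point $D$. There,
\[
\max_{x\in F}\ell_x(D)=\sum_{x\in F}D(x)\ell_x(D)=\Ex\delta_D(b,h)\leq2\gamma.\qedhere
\]
\end{proof}

This lemma says nothing about points outside $F$. We therefore let $F$ grow and take a limit. The hypotheses $b$ may then fail to stabilize, but this can only happen through a jump in rank, and such a jump is visible to $D$. The next lemma turns it into a gain of entropy.

\begin{lemma}\label{l:step}
For every state $(Z,\nu)$, at least one of the following holds.
\begin{enumerate}
\item[(a)] There is a state $(Z',\nu')$ with
\[
|Z'|\leq|Z|+2t,\quad \err(\nu')\leq\err(\nu)+2/t,\quad \Ent(Z',\nu')\geq\Ent(Z,\nu)+1/40.
\]
\item[(b)] There are $T\subseteq A$ with $|T|\leq|Z|+Cdt\log t$ and a distribution $\mu$ on $\mch|_T$ such that
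\[
\Ex_{\sigma\sim\mu}|p_\sigma(x)-S(x)|\leq\err(\nu)+0.15\quad\text{for all }x\in A.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For each nonempty finite $F\subseteq A$, take $D_F$ from Lemma \ref{l:fixed}. For each $h$ in the support of $\nu$, apply Fact \ref{f:vc}(3),(4) to the law of $b$ given $h$ in the $D_F$-experiment. We get possible values $b^F_{h,1},\dots,b^F_{h,R}$ of $b$ whose empirical distribution is within $\gamma$ of that law on each of the events
\begin{equation}\label{e:events}
\{b(x)\neq h(x)\}\quad(x\in X),\qquad\qquad\{\delta_{D_F}(b,h)\geq\gamma/2\}.
\end{equation}
The number $R$ depends only on $d$ and $t$, and not on $F$.

Choose an ultrafilter on the nonempty finite subsets of $A$ which contains $\{F: x\in F\}$ for each $x\in A$. Let $b^*_{h,i}$ be the limit of $b^F_{h,i}$ along it. Since $h$ lies in all its balls, each $b^F_{h,i}$ belongs to the closed set $\{g\in\mch^{\geq h}: g|_Z=h|_Z\}$, and hence so does $b^*_{h,i}$.

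From now on, let $h\sim\nu$, let $i\leq R$ be uniform and independent, and abbreviate $b^F=b^F_{h,i}$ and $b^*=b^*_{h,i}$. For $x\in F$ we have $\Pr[b^F(x)\neq h(x)]\leq3\gamma$. There are finitely many pairs $(h,i)$, so in the limit
\begin{equation}\label{e:load}
\Pr[b^*(x)\neq h(x)]\leq3\gamma\quad\text{for all }x\in A.
\end{equation}

By Definition \ref{d:rank}, the complement of $\mch^{\geq b^*}\setminus\{b^*\}$ is an open neighborhood of $b^*$. We may therefore fix a single $F$ such that for every pair $(h,i)$, either $b^F=b^*$ or $r(b^F)<r(b^*)$. Put $D=D_F$.

Suppose $r(b^F)<r(b^*)$. Since $b^F$ is a top member of some $B_D(h,s)$ with $s\geq\gamma$, the hypothesis $b^*$ is outside that ball. As $b^*|_Z=h|_Z$, this means $\delta_D(b^*,h)>\gamma$. Consequently
\begin{equation}\label{e:near}
\delta_D(b^*,h)<\gamma/2\quad\Longrightarrow\quad b^F=b^*.
\end{equation}
Let $q=\Pr[\delta_D(b^*,h)\geq\gamma/2]$.

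\smallskip
\emph{Case 1: $q\geq1/20$.}
A sequence of $2t$ independent points from $D$ misses a given set of measure at least $\gamma/2$ with probability at most $1/e$. So there is $Y\subseteq A$ with $|Y|\leq2t$ and $\Pr[b^*|_Y\neq h|_Y]\geq q/2\geq1/40$.

Let $h'$ be $h$ or $b^*$ according to an independent fair coin. Let $\nu'$ be its law, and let $Z'=Z\cup Y$. By \eqref{e:load}, $\err(\nu')\leq\err(\nu)+3\gamma/2$. Since $h'|_Z=h|_Z$, and conditioning does not increase entropy,
\begin{align*}
\Ent(Z',\nu')-\Ent(Z,\nu)&=\mathbf H\bigl(h'|_Y\ \big|\ h|_Z\bigr)\\
&\geq\mathbf H\bigl(h'|_Y\ \big|\ h,i\bigr)=\Pr[b^*|_Y\neq h|_Y]\geq1/40.
\end{align*}
Thus (a) holds.

\smallskip
\emph{Case 2: $q<1/20$.}
Return to the $D$-experiment $(h,s,b)$. By \eqref{e:load}, \eqref{e:near} and the approximation of the events \eqref{e:events},
\begin{equation}\label{e:two}
\Pr[\delta_D(b,h)\geq\gamma/2]\leq q+\gamma,\qquad
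\Pr[b(x)\neq h(x)]\leq q+4\gamma\quad(x\in A).
\end{equation}
By Fact \ref{f:vc}(2),(4), there is $N\subseteq F$ with $|N|\leq Cdt\log t$ such that any two members of $\mch$ agreeing on $N$ are at $\delta_D$-distance less than $\gamma/2$. Put $T=Z\cup N$ and $\sigma=b|_T$, and let $\mu$ be the law of $\sigma$.

Let $G$ be the event that $\mch_\sigma\subseteq B_D(h,s)$. It is determined by $(h,s,\sigma)$. If $\delta_D(b,h)<\gamma/2$, then every $g\in\mch_\sigma$ agrees with $h$ on $Z$ and has $\delta_D(g,h)<\gamma\leq s$. So $G$ fails with probability at most $q+\gamma$.

On $G$, the set $\tops(B_D(h,s))\cap\mch_\sigma$ contains $b$, and therefore equals $\tops(\mch_\sigma)$. Hence, given $(h,s,\sigma)$ in $G$, the hypothesis $b$ is uniform on $\tops(\mch_\sigma)$. Using \eqref{e:two}, for every $x\in A$,
\[
\Ex|p_\sigma(x)-S(x)|\leq\Pr[b(x)\neq S(x)]+\Pr[\text{not }G]\leq\err(\nu)+2q+5\gamma.
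\]
Since $2q+5\gamma\leq0.15$, (b) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:rank}]
Choose a multiple $t$ of $20$ with $t\geq100$, $t>1600\,d\log t$ and $t=O(d\log(d+1))$. Start with $Z_0=\emptyset$ and with $\nu_0$ concentrated on a member of $\mch_S$. Apply Lemma \ref{l:step}(a) for as long as possible. After $j$ steps,
\[
|Z_j|\leq2tj,\qquad\err(\nu_j)\leq2j/t,\qquad\Ent(Z_j,\nu_j)\geq j/40.
\]
If we reached $j=t/20$, Fact \ref{f:vc}(1) would give $t/800\leq d\log(t^2/10+1)\leq2d\log t$, contrary to the choice of $t$. So (b) holds at some $j<t/20$. We obtain $T\subseteq A$ with $|T|=O(d^2\log^2(d+1))$, and $\mu$ on $\mch|_T$, such that
\begin{equation}\label{e:quarter}
\Ex_{\sigma\sim\mu}|p_\sigma(x)-S(x)|\leq1/4\quad\text{for all }x\in A.
\end{equation}

It remains to replace $\mu$ by something with a short description. For a finite multiset $E$ of examples and $\sigma\in\mch|_T$, put
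\[
w_\sigma=\prod_{(x,y)\in E}2^{-|p_\sigma(x)-y|},\qquad W=\sum_\sigma w_\sigma.
\]
Let $f_{T,E}(x)=1$ if and only if $\sum_\sigma w_\sigma p_\sigma(x)\geq W/2$.

Begin with $E=\emptyset$. While $f_{T,E}$ errs on some $(x,y)\in S$, add that example to $E$. At such an example, $\sum_\sigma w_\sigma|p_\sigma(x)-y|\geq W/2$. Since $2^{-u}\leq1-u/2$ on $[0,1]$, the addition multiplies $W$ by at most $3/4$. On the other hand, by \eqref{e:quarter},
\[
\log W\geq\Ex_{\sigma\sim\mu}\log w_\sigma\geq-|E|/4.
\]
Initially $W\leq(|T|+1)^d$. Hence $|E|\,(\log(4/3)-1/4)\leq d\log(|T|+1)$ throughout. The process therefore stops, with $|E|\leq7d\log(|T|+1)$ and $S\subseteq f_{T,E}$.

Let $\kappa$ be the restriction of $S$ to the points of $T$ and $E$. For each example of $\kappa$ in order, the string $w$ records whether its point is in $T$, and its multiplicity in $E$ in unary. This takes at most $2|\kappa|+|E|$ bits. Define $\rho(\kappa,w)=f_{T,E}$. The empty sample is defined by $T=E=\emptyset$.
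\end{proof}

\begin{proof}[Proof of Theorem \ref{t:types}]
$(1)\Rightarrow(2)$. A type with domain $A$ is determined by a pair $(\kappa,w)$ with $\dom\kappa\subseteq A$. If $A$ is infinite, there are at most $|A|$ such pairs. If $A$ is a shattered set of size $n$, then $2^n\leq(2n+1)^k2^{b+1}$, which bounds $n$.

$(2)\Rightarrow(3)$. Let $A$ be the countable set of labels of an infinite Littlestone tree. Each infinite branch is a type and extends to a member of $\clh$. Different branches give different restrictions to $A$. So $A$ is infinite and carries continuum many types.

$(3)\Rightarrow(4)$. Suppose $P\subseteq\clh$ is nonempty and has no isolated point. If $\sigma$ is finite and $P_\sigma\neq\emptyset$, then $P_\sigma$ has two members, and they differ at some $x$. Both extensions of $\sigma$ to $x$ are realized in $P$, hence in $\mch$. Repeating this builds an infinite Littlestone tree.

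$(4)\Rightarrow(1)$. Apply Theorem \ref{t:rank} to $\clh$ with its Cantor--Bendixson rank. This also gives the bound on the size.

Finally, let $X$ be countable. PAC learnability is equivalent to $d<\infty$. By \cite[\S5]{MM}, PEC learnability is equivalent to the absence of an infinite Littlestone tree. So their conjunction is (3).
\end{proof}

\section{Frequent definitions, Littlestone classes and stable formulas}\label{s:consequences}

Following \cite[\S6]{MM}, but allowing a bounded number of bits, say that $\mch$ has \emph{short and frequent definitions} if one scheme of finite size has the following two properties.
\begin{itemize}
\item It defines each $h\in\mch$.
\item For each $h\in\mch$ and each distribution $D$ on $X$, there is $g$, equal to $h$ almost everywhere, such that an infinite i.i.d.\ sequence from $D$ labeled by $h$ almost surely contains some $\kappa$ with $\rho(\kappa,w)=g$ for some $w$.
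\end{itemize}

\begin{cor}[Countable domains]\label{c:countable}
If $X$ is countable, the following are equivalent.
\begin{enumerate}
\item Some scheme of finite size defines every realizable sample.
\item $\mch$ has short and frequent definitions.
\item $\mch$ is countable and its VC dimension $d$ is finite.
\end{enumerate}
When these hold, size $O(d^2\log^2(d+1))$ suffices in (1) and (2).
\end{cor}

\begin{proof}
For $(1)\Rightarrow(2)$, apply (1) to $h$ and to its restriction to the support of $D$. Every point of the support almost surely appears in the sequence.

For $(2)\Rightarrow(3)$, the first property makes $\mch$ countable. The second, applied to the uniform distribution on a shattered set of size $n$, gives $2^n\leq(2n+1)^k2^{b+1}$.

For $(3)\Rightarrow(1)$, apply Theorem \ref{t:rank} to the rank $r(h_n)=-n$.
\end{proof}

\begin{disc}
Thresholds on $\mathbb N$ have short definitions because they avoid an infinite tree, and this property is not determined by their finite restrictions. Asking that short definitions survive a change of domain recovers the Littlestone classes.

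Say that $(X',\mch')$ is \emph{finitely contained} in $(X,\mch)$ if for each finite $F\subseteq X'$ there is an injection $\iota:F\to X$ with $\mch'|_F\subseteq\{h\circ\iota: h\in\mch\}$. Then \emph{$\mch$ is Littlestone if and only if every class finitely contained in it satisfies the conditions of Theorem \ref{t:types}.} Indeed, finite containment does not increase $\Ldim$. Conversely, if $\mch$ has arbitrarily long half-graphs, then it finitely contains the thresholds on $\mathbb Q$, which have an infinite tree.
\end{disc}

The Cantor--Bendixson rank involves no choices. This is why we averaged over $\tops(\mch_\sigma)$ instead of breaking ties, and it gives the following.

\begin{cor}[Stable formulas]\label{c:stable}
Let $\varphi(x;y)$ be stable in the theory of a structure $M$, and let $d$ be the VC dimension of $\{\varphi(M;b): b\in M^{y}\}$. For every $A\subseteq M^{x}$ and $b\in M^y$, there are a formula $\psi$ without parameters and $a_1,\dots,a_k\in A$, with $k=O(d^2\log^2(d+1))$, such that
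\[
M\models\varphi(a;b)\leftrightarrow\psi(a;a_1,\dots,a_k)\quad\text{for all }a\in A.
\]
\end{cor}

\begin{proof}
Pass to a sufficiently saturated and strongly homogeneous elementary extension $\mathfrak C$. Let $X=\mathfrak C^x$, and let $\mch$ be the class of instances of $\varphi$. It is Littlestone and has VC dimension $d$. Its closure is the space of complete $\varphi$-types in $y$ over $\mathfrak C$. By stability, each member of $\clh$ is a definable subset of $X$ \cite[II.2.2]{Sh}.

Apply the proof of Theorem \ref{t:rank} to $\clh$, with its Cantor--Bendixson rank, and to the sample given by $b$ on $A$. The resulting $f_{T,E}$ is a Boolean combination of finitely many members of $\clh$, so it is definable.

An automorphism of $\mathfrak C$ induces a homeomorphism of $\clh$ and thus preserves the rank. If it fixes the points of $T$ and $E$, it preserves each $p_\sigma$ and each $w_\sigma$, and hence $f_{T,E}$. A definable set invariant over these points is definable over them.
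\end{proof}

\section{Littlestone classes have proper short definitions}\label{s:proper}

\begin{theorem}[Proper definitions]\label{t:proper}
Let $\mch$ have Littlestone dimension $L<\infty$ and VC dimension $d$. Then some proper scheme with $3L+2$ examples and $O(L(d+\log L))$ bits defines every finite realizable sample. In particular, its size is $O(L^2)$.
\end{theorem}

The difficulty arises when $f=\SOA_V$ is correct on the sample but is not in the class. Every consistent hypothesis then differs from $f$ at a point outside the sample. Telling the decoder about that point would lower the Littlestone dimension, but we may only send points of the sample.

For the class of singletons there is a familiar remedy: name the first singleton that is not refuted by sending the example which refutes its predecessor. We extend this by using refuted hypotheses as an alphabet. When many points would be needed to witness $f\notin V$, the alphabet turns out to be large enough to spell out the one we want.

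\subsection{Proofs}
Given $f$, write $\Delta(g)=\{x: g(x)\neq f(x)\}$.

\begin{lemma}\label{l:alphabet}
Let $X$ be finite, let $V\subseteq\{0,1\}^X$ be nonempty of VC dimension at most $d$, and let $f\notin V$. There are $U\subseteq X$ and $g_1,\dots,g_M\in V$, with $M\geq1$, such that:
\begin{enumerate}
\item $U$ meets $\Delta(g)$ for every $g\in V$, and $|U|\leq Cd\,M^3$;
\item each $x\in X$ belongs to $\Delta(g_i)$ for at most $C2^d$ indices $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sets $\Delta(g)$ are nonempty. By the minimax theorem there are $\tau\geq1$, a distribution $D$ on $X$, and a distribution $\nu$ on $V$ such that
\[
D(\Delta(g))\geq1/\tau\quad(g\in V),\qquad\qquad\Pr_{g\sim\nu}[x\in\Delta(g)]\leq1/\tau\quad(x\in X).
\]
Put $M=\lfloor\sqrt\tau\rfloor$. Fact \ref{f:vc}(2) gives a set $U$ meeting every $\Delta(g)$, of size $O(d\tau\log(2\tau))=O(dM^3)$. If $\tau<16$, then $M\leq3$ and any choice of the $g_i$ works.

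Suppose $\tau\geq16$, and let $d^*=2^{d+1}$. Apply Fact \ref{f:vc}(3) to the dual system with $\epsilon=1/\tau$. This gives a tuple of $n=\lceil Cd^*\tau^2\rceil$ members of $V$ such that each $x$ lies in $\Delta(g)$ for at most a $2/\tau$ fraction of its entries $g$. By Fact \ref{f:vc}(1), the points of $X$ cut out at most $(en/d^*)^{d^*}\leq\tau^{C_1d^*}$ different sets of entries, for an absolute integer $C_1$.

Choose $g_1,\dots,g_M$ independently and uniformly from the tuple. A given one of these sets is hit at least $R$ times with probability at most
\[
\binom MR(2/\tau)^R\leq(2/\sqrt\tau)^R\leq\tau^{-R/4}.
\]
For $R=5C_1d^*$, the union bound shows that some choice satisfies (2).
\end{proof}

\begin{lemma}\label{l:finite}
If $X$ is finite, some proper scheme with $3L+1$ examples and $O(L(d+\log L))$ bits defines every realizable sample.
\end{lemma}

\begin{proof}
For each nonempty $V\subseteq\mch$ with $f=\SOA_V\notin V$, fix in advance $U$ and $g_1,\dots,g_M$ as in Lemma \ref{l:alphabet}. Fix also an encoding of the members of $U$ by three indices in $\{1,\dots,M\}$ and $O(\log(d+1))$ further bits.

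Suppose that $S\subseteq f$ and $S\not\subseteq g_i$. Then there is $x\in\dom S\cap\Delta(g_i)$. The encoder can \emph{transmit the index $i$} by retaining the example at $x$ and stating the position of $i$ in the list $\{j: x\in\Delta(g_j)\}$. This costs one example and $O(d)$ bits.

Let $S$ be realizable. The encoder and decoder proceed in rounds, maintaining a common $V\subseteq\mch$ with $V_S\neq\emptyset$. Initially $V=\mch$. In each round, put $f=\SOA_V$. The encoder announces the first of the following cases that applies.
\begin{enumerate}
\item \emph{$f$ errs on some $(x,y)\in S$.} Retain this example, and replace $V$ by $\{h\in V: h(x)=y\}$.
\item \emph{$f\in V$.} Stop and output $f$.
\item \emph{Some $g_i$ extends $S$.} Take the least such $i$. If $i=1$, say so. Otherwise transmit the index $i-1$. Stop and output $g_i$.
\item \emph{No $g_i$ extends $S$.} Now every index can be transmitted. Choose $h\in V_S$ and $u\in U\cap\Delta(h)$. Send the encoding of $u$, and replace $V$ by $\{g\in V: g(u)\neq f(u)\}$.
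\end{enumerate}
Cases (1) and (4) keep $V_S$ nonempty, and they lower $\Ldim(V)$ by \eqref{e:soa}. So they occur at most $L$ times in total, after which the process stops with a member of $\mch$ extending $S$.

At most $3L+1$ examples are retained. Each round takes $O(d+\log L)$ bits, including the positions in $\kappa$ of the examples it uses.
\end{proof}

For infinite $X$, compactness only gives hypotheses in $\clh$. To return to $\mch$ we use a known consequence of stability which goes back to Grothendieck; see \cite{BY}. We include the short argument.

\begin{lemma}\label{l:sequence}
If $\mch$ is Littlestone and $f\in\clh$, there are $h_1,h_2,\ldots\in\mch$ such that each $x$ belongs to $\Delta(h_n)$ for only finitely many $n$.
\end{lemma}

\begin{proof}
Choose $h_1$ arbitrarily. Given $h_1,\dots,h_n$, consider each $I\subseteq\{1,\dots,n\}$ with $n\in I$, and choose $x_I\in\bigcap_{i\in I}\Delta(h_i)$ if this set is nonempty. Let $h_{n+1}\in\mch$ agree with $f$ on the finitely many points chosen so far.

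Suppose some point lies in $\Delta(h_{n_i})$ for all $i$, where $n_1<n_2<\cdots$. Then $x_j=x_{\{n_1,\dots,n_j\}}$ is defined for every $j$, and $x_j\in\Delta(h_{n_i})$ if and only if $i\leq j$. So $\{\Delta(h):h\in\mch\}$ has arbitrarily long half-graphs. This is impossible, since it has the same Littlestone dimension as $\mch$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:proper}]
For each finite $F\subseteq X$, Lemma \ref{l:finite} gives a proper scheme for $\mch|_F$, with bounds independent of $F$. Extend each of its values to a member of $\mch$, and assign arbitrary values in $\mch$ to all other inputs. Call the result $\rho_F$.

Let $\rho$ be the pointwise limit of the $\rho_F$ along an ultrafilter containing $\{F:x\in F\}$ for each $x\in X$. Its values lie in $\clh$. For a finite realizable $S$ there are only finitely many pairs $(\kappa,w)$ with $\kappa\subseteq S$. One of them works for a set of $F$ in the ultrafilter, and for this pair $f=\rho(\kappa,w)$ extends $S$.

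Fix in advance a sequence $(h_n)$ as in Lemma \ref{l:sequence} for every $f\in\clh$. Let $n(x)$ be the largest $n$ with $x\in\Delta(h_n)$, or $0$ if there is none. The encoder retains one more example, at a point $x\in\dom S$ maximizing $n(x)$. It uses $O(\log(L+1))$ bits to mark this example and to say whether it was already in $\kappa$. The decoder recovers $f$ and outputs $h_{n(x)+1}\in\mch$, which agrees with $f$ on $\dom S$. If $S$ is empty, it outputs $h_1$.
\end{proof}

\section{Some notes for future work}

(1) The full cube shows that size $\Omega(d)$ is needed in Theorem \ref{t:types}, so the optimal size is between linear and nearly quadratic. Would a linear bound for finite samples imply one for types in scattered classes?

(2) The problem of \cite{AHR} remains open for non-closed classes on uncountable domains. Theorem \ref{t:rank} gives a sufficient condition: containment in a class of finite VC dimension which admits a rank. Is it necessary?

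(3) The formula $\psi$ in Corollary \ref{c:stable} may depend on $A$ and $b$. The uniform clause of the Unstable Formula Theorem suggests looking for one formula with as few parameters.

(4) The cube also shows that size $\Omega(L)$ is needed in Theorem \ref{t:proper}. Can the number of bits be reduced to $O(L)$? Does every class have a proper scheme of size polynomial in $d$ alone?

\end{document}
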